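\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sh}{\operatorname{Sh}}
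\newcommand{\inte}{\operatorname{int}}

\numberwithin{equation}{section}

\begin{document}

\title{Chevalley involutions and descent of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blasius and Guerberoff that a Shimura datum strongly of type $(AD^{\mathbb H})$ has an involution carrying it to its complex conjugate, so that the Shimura variety descends to the maximal totally real subfield of the reflex field. The argument rests on the conjugacy of compact maximal tori, and needs neither root data nor Langlands' conjugation theorem. It also removes one hypothesis, and corrects the choice of involution, for unitary groups over quaternion algebras.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the construction of models of Shimura varieties over totally real fields. Let $(G,X)$ be a Shimura datum whose reflex field $E$ is a CM field, let $E^{+}$ be the maximal totally real subfield of $E$, and let $\overline X$ be the set of morphisms $z\mapsto x(\bar z)$ with $x\in X$. Complex conjugation on Shimura varieties with real reflex field was studied by Milne and Shih (\cite{milneshih}), and certain unitary Shimura varieties were treated by Taylor (\cite{taylor}). Blasius and Guerberoff (\cite{BG}) showed that an involution $\theta$ of $G$ with $\theta(X)=\overline X$ yields a model of $\Sh(G,X)$ over $E^{+}$. Their main theorem (\cite{BG}, Theorem 5.1) asserts that such a $\theta$, and hence such a model, exists when the simple factors of $G^{\ad}$ come from suitable diagonal hermitian or skew-hermitian forms. They call these data \emph{strongly of type} $(AD^{\mathbb H})$.

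The argument of \cite{BG}, which is the only one we know of, goes through opposition involutions of based root data. For each type, it splits the group by explicit matrices, computes the action of $\theta$ and of complex conjugation on characters, and writes down a morphism satisfying Deligne's axioms. That morphism is then compared with $X$ by means of the classification of special nodes. The descent itself is deduced from Langlands' conjecture on conjugates of Shimura varieties, proved in \cite{milne83}.

We replace the group-theoretic part of this by one observation: \emph{it is enough to find an involution of $G^{\ad}$ that inverts a maximal torus with compact group of real points}. Such a torus automatically receives a point of $X$, and on it inversion is the same as complex conjugation. For a diagonal form, the condition reduces to the identity $\bar t=t^{-1}$ for elements of norm one.

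Several ingredients are borrowed. The conjugation involution of a torus, its use on the center of $G$, and the idea of testing $\theta(X)=\overline X$ on one special point all come from \cite{BG}, 3.3--3.4. So does the plan of letting an automorphism of the division algebra act on matrix entries. It is credited there to \cite{taylor}, and for hermitian spaces over a field it gives the involution of \cite{mvw}, Chapitre 4. Over $\R$, involutions inverting a maximally compact Cartan subgroup are the fundamental Chevalley involutions of Adams (\cite{adams}), who attributes the simply connected case to Vogan and also notes the passage to central quotients. We use this notion over number fields, but none of the results of \cite{adams}. Our arguments with special points follow the standard method of \cite{travaux}, \S5.

The note is arranged as follows. In Section \ref{sec:descent}, we derive the descent datum attached to an involution directly from the reciprocity law (Theorem \ref{thm:descent}). In Section \ref{sec:chevalley}, we prove the observation above (Proposition \ref{prop:lift}). In Section \ref{sec:classical}, we produce the involutions and the tori, by the same lemma for types $A$ and $D$. The main result is Theorem \ref{thm:main}, in Section \ref{sec:main}. For unitary groups over a quaternion algebra, our involution differs from that of \cite{BG} by conjugation by a pure quaternion. Example \ref{ex:twist} shows that a change is needed there, although the statement of the theorem is unaffected.

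\subsection*{Notation and conventions}

Number fields attached to Shimura data are subfields of $\C$. Complex conjugation is written $c$ or $z\mapsto\bar z$, and $\mathbb S=\Res_{\C/\R}\mathbb G_{\mathrm m}$. An involution of an algebraic group is an automorphism over the ground field whose square is the identity. An involution of an algebra is an antiautomorphism with the same property. Subtori are defined over the ground field. The superscript ``$\ad$'' denotes the adjoint group of a reductive group, or the image of a torus in it, and $G(\R)^{+}$ is the identity component of $G(\R)$. If $H$ is a group over a totally real field $F$ and $v:F\to\R$ is an embedding, then $H_{v}=H\otimes_{F,v}\R$. All references to \cite{BG} are to its arXiv version.

\section{Canonical models and descent}\label{sec:descent}

We first state the standard facts on canonical models that will be used, and then attach a descent datum to an involution.

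\subsection{Canonical models}\label{subsec:canonical}

Throughout, $(G,X)$ satisfies the axioms 2.1.1.1--3 of \cite{corvallis}. As in \cite{BG}, the identity component $Z^{0}$ of the center of $G$ is assumed to split over a CM field, so that the reflex field $E$ is totally real or CM. For $x\in X$ put $\bar x(z)=x(\bar z)$, and let $\overline X=\{\bar x\mid x\in X\}$. For an involution $\theta$ of $G$, let $\theta(X)=\{\theta\circ x\mid x\in X\}$. Both sets are $G(\R)$-conjugacy classes.

Let $\K\subset G(\A_f)$ be a sufficiently small compact open subgroup. Then $\Sh_{\K}(G,X)_{\C}$ is a smooth quasi-projective variety with set of points $G(\Q)\backslash X\times G(\A_f)/\K$. A special pair $(T,x)$ is a torus $T\subset G$ together with an $x\in X$ that factors through $T_{\R}$. Its cocharacter $\mu_{x}(z)=x_{\C}(z,1)$ has a field of definition $E(x)\supset E$, and there is a homomorphism $r_{x}:\Res_{E(x)/\Q}\mathbb G_{\mathrm m}\to T$ determined by
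\begin{equation}\label{eq:reflexnorm}
r_{x}(a)=\prod_{\rho:E(x)\to\C}\rho(\mu_{x}(a))\qquad(a\in E(x)^{\times}).
\end{equation}
A \emph{canonical model} is a variety $W$ over $E$ with an isomorphism $f:\Sh_{\K}(G,X)_{\C}\to W_{\C}$ such that
\begin{equation}\label{eq:reciprocity}
\sigma(f[x,g])=f[x,r_{x}(s)g].
\end{equation}
Here $(T,x)$ is any special pair, $g\in G(\A_f)$, $\sigma\in\Aut(\C/E(x))$, and $s$ is any id\`ele of $E(x)$ whose Artin symbol is $\sigma|_{E(x)^{\ab}}$. The element $r_{x}(s)$ acts through its finite part. See \cite{milneIntro}, Definition 12.8; the normalization of the Artin symbol will not matter. We use the following results.
\begin{enumerate}[(a)]
\item A canonical model $\Sh_{\K}(G,X)_{E}$ exists (\cite{corvallis}, \cite{milne83}). If $(W,f)$ and $(W',f')$ are canonical models, then $f'\circ f^{-1}$ is defined over $E$ (\cite{milneIntro}, Theorem 13.7).
\item Every holomorphic map from a smooth complex variety to $\Sh_{\K}(G,X)_{\C}$ is algebraic (Borel; see \cite{milneIntro}, Theorem 3.14).
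\item Suppose that $E$ is CM, let $V$ be a quasi-projective variety over $E$, and put $cV=V\times_{E,c}E$. An isomorphism $\psi:cV\to V$ with $\psi\circ c(\psi)=\id$ is the descent datum of a quasi-projective model of $V$ over $E^{+}$ (\cite{weil}).
\end{enumerate}

\subsection{Descent}

If $E$ is totally real there is nothing to descend, so in this subsection $E$ is a CM field.

\begin{thm}\label{thm:descent}
Let $\theta$ be an involution of $G$ with $\theta(X)=\overline X$ and $\theta(\K)=\K$. Then $\Sh_{\K}(G,X)_{E}$ has a smooth quasi-projective model over $E^{+}$, on whose complex points $c$ acts by
\[ \Phi[x,g]=[\theta\circ\bar x,\theta(g)]. \]
\begin{proof}
Put $V=\Sh_{\K}(G,X)_{E}$ and $x'=\theta\circ\bar x$. The map $x\mapsto x'$ sends $X$ to itself, has square the identity, and satisfies $(\gamma.x)'=\theta(\gamma).x'$ for $\gamma\in G(\R)$. It is antiholomorphic, because $x(z)$ acts on the tangent space at $x$ as multiplication by $z/\bar z$, while $\theta(x(z))=x'(\bar z)$. Hence $\Phi$ is a well-defined antiholomorphic map of $V(\C)$ to itself, and $\Phi^{2}=\id$.

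Let $c_{V}:V(\C)\to(cV)(\C)$ be conjugation of coordinates. Then $f=c_{V}\circ\Phi$ is biholomorphic. By (b), applied to $f^{-1}$, it is an isomorphism of complex varieties. We claim that $(cV,f)$ is a canonical model.

Take $(T,x)$, $g$, $\sigma$ and $s$ as in (\ref{eq:reciprocity}). The pair $(\theta(T),x')$ is special, and $\mu_{x'}(\bar a)=\theta(\overline{\mu_{x}(a)})$ for $a\in\C^{\times}$. Thus $E(x')=c(E(x))$. If $\bar s$ is the id\`ele of $E(x')$ corresponding to $s$ under $c$, then (\ref{eq:reflexnorm}) gives $r_{x'}(\bar s)=\theta(r_{x}(s))$. By transport of structure, the Artin symbol of $\bar s$ is the restriction of $c\sigma c$. The reciprocity law for $V$ at $x'$ now gives
\[ \sigma(f[x,g])=c_{V}\bigl((c\sigma c)[x',\theta(g)]\bigr)=c_{V}[x',\theta(r_{x}(s)g)]=f[x,r_{x}(s)g], \]
which is the claim.

By (a), $f^{-1}$ comes from an isomorphism $\psi:cV\to V$ over $E$. On complex points we have $\psi\circ c_{V}=\Phi$ and $c(\psi)=c_{V}\circ\psi\circ c_{V}$. Therefore $\psi\circ c(\psi)=\Phi^{2}=\id$, and (c) provides the model. It is smooth because $V$ is, and $c$ acts on its complex points by $\psi\circ c_{V}=\Phi$.
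\end{proof}
\end{thm}

\begin{rem}\label{rem:tower}
A descent datum is determined by its effect on complex points, so $\psi$ is the datum of \cite{BG}, Theorem 2.1. The $\theta$-stable levels are cofinal, since $\K\cap\theta(\K)$ is $\theta$-stable, and $\Phi$ commutes with the projections between them. The models therefore form a projective system, which is a model of $\Sh(G,X)_{E}$ over $E^{+}$.
\end{rem}

\section{Chevalley involutions}\label{sec:chevalley}

In this section we reduce the construction of $\theta$ to a question about $G^{\ad}$ in which $X$ does not appear.

\subsection{Conjugation on tori}

For a torus $T$ over $\R$, let $c_{T}$ be the involution of $T$ that acts on the character group $X^{*}(T)$ as $c$ does. A homomorphism $\varphi:T\to T'$ of real tori is Galois equivariant on characters, so
\begin{equation}\label{eq:natural}
\varphi\circ c_{T}=c_{T'}\circ\varphi.
\end{equation}
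We have $c_{\mathbb S}(z)=\bar z$. The group $T(\R)$ is compact if and only if $c_{T}$ is inversion, and this property passes to quotients and to isogenous tori. If $T$ is a torus over $\Q$, we write $c_{T}$ for $c_{T_{\R}}$. When $T$ splits over a CM field, $c$ commutes with $\Gal(\overline\Q/\Q)$ on $X^{*}(T)$, so $c_{T}$ is defined over $\Q$. This applies to $Z^{0}$.

\subsection{Lifting involutions from the adjoint group}

\begin{dfn}
Let $H$ be a reductive group over a totally real field $F$. An involution of $H$ is an \emph{elliptic Chevalley involution} if it acts by $t\mapsto t^{-1}$ on some maximal torus $S\subset H$ such that $S_{v}(\R)$ is compact for every $v:F\to\R$.
\end{dfn}

We recall two classical theorems (see \cite{helgason}, Chapters V and VI). In a connected semisimple Lie group with finite center, every compact subgroup lies in a maximal one, and the maximal compact subgroups are connected and conjugate. In a compact connected Lie group, every torus lies in a maximal one, and the maximal tori are conjugate.

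\begin{lemma}\label{lemma:special}
If $T\subset G$ is a maximal torus and $T^{\ad}(\R)$ is compact, then some $x\in X$ factors through $T_{\R}$.
\begin{proof}
The group $T^{\ad}(\R)$ is a product of circles, so it lies in a maximal compact subgroup $M$ of $G^{\ad}(\R)^{+}$. Being its own centralizer, it is a maximal torus of $M$. Take any $y\in X$. Since $y(\R^{\times})$ is central, the image of $y(\C^{\times})$ in $G^{\ad}(\R)^{+}$ is a quotient of the unit circle. It can therefore be conjugated into $M$, and then into $T^{\ad}(\R)$, by an element of $G^{\ad}(\R)^{+}$. This element lifts to some $\gamma\in G(\R)^{+}$, because $G\to G^{\ad}$ is surjective on Lie algebras. As $T$ is the inverse image of $T^{\ad}$, we may take $x=\gamma.y$.
\end{proof}
\end{lemma}

\begin{prop}\label{prop:lift}
Every elliptic Chevalley involution $\vartheta$ of $G^{\ad}$ lifts to an involution $\theta$ of $G$ with $\theta(X)=\overline X$.
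\begin{proof}
Let $\widetilde G$ be the simply connected cover of $G^{\ad}$. Choose a maximal torus of $G^{\ad}$ with compact real points that is inverted by $\vartheta$, and let $T\subset G$ and $\widetilde T\subset\widetilde G$ be its inverse images. They are maximal tori. The automorphism $\vartheta$ has a unique lift $\widetilde\vartheta$ to $\widetilde G$, which is an involution by uniqueness. The map $t\mapsto t\,\widetilde\vartheta(t)$ sends the connected group $\widetilde T$ to the finite center of $\widetilde G$, so it is trivial. Thus $\widetilde\vartheta$ acts on $\widetilde T$ by inversion, which is $c_{\widetilde T}$ because $\widetilde T(\R)$ is compact.

It follows that the involution $c_{Z^{0}}\times\widetilde\vartheta$ of $Z^{0}\times\widetilde G$, which is defined over $\Q$, acts as $c_{R}$ on the maximal torus $R=Z^{0}\times\widetilde T$. The central isogeny $\pi:Z^{0}\times\widetilde G\to G$ maps $R$ onto $T$, and its kernel lies in $R$. On $R$ we have $\pi\circ c_{R}=c_{T}\circ\pi$ by (\ref{eq:natural}). Hence $c_{Z^{0}}\times\widetilde\vartheta$ preserves $\ker\pi$, and induces an involution $\theta$ of $G$ that lifts $\vartheta$ and acts as $c_{T}$ on $T$.

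Let $x\in X$ factor through $T_{\R}$, as in Lemma \ref{lemma:special}. Using (\ref{eq:natural}) again,
\[ \theta\circ x=c_{T}\circ x=x\circ c_{\mathbb S}=\bar x. \]
The conjugacy classes $\theta(X)$ and $\overline X$ have a point in common, so they are equal.
\end{proof}
\end{prop}

\section{Involutions on classical groups}\label{sec:classical}

Let $F$ be a totally real field. We consider a division algebra $D$ with an $F$-linear involution $J:d\mapsto d^{J}$, and a matrix $Q=\diag(q_{1},\dots,q_{n})$ with $q_{k}\in D^{\times}$, of one of the following kinds.
\begin{itemize}
\item \emph{Hermitian case.} The center of $D$ is a totally imaginary quadratic extension $K$ of $F$, on which $J$ induces the non-trivial automorphism $\iota$. The algebra $D$ is $K$ or a quaternion algebra over $K$, and $q_{k}^{J}=q_{k}$.
\item \emph{Skew-hermitian case.} The algebra $D$ is a quaternion algebra over $F$, $J$ is its canonical involution, and $q_{k}^{J}=-q_{k}$.
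\end{itemize}
Thus $Q$ is the matrix of a non-degenerate hermitian or skew-hermitian space in an orthogonal basis. Let $U$ be the identity component of the $F$-group whose points in an $F$-algebra $A$ are
\[ \{g\in\GL_{n}(D\otimes_{F}A)\mid {}^{t}g^{J}Qg=Q\}. \]
The group $H$ \emph{attached to} the space is the simply connected cover of the derived group of $U$, that is, the special unitary group or the spin group (\cite{involutions}, \S26). In particular $H^{\ad}=U^{\ad}$.

Over an algebraic closure of $F$, the group $U$ is $\GL_{n}$, $\GL_{2n}$ or $\SO_{2n}$, according as $D$ is $K$, a quaternion algebra over $K$, or a quaternion algebra over $F$. A maximal subfield $L\subset D$ has degree $2$, $4$ or $2$ over $F$, respectively. In every case, then, $U$ has absolute rank $n[L:F]/2$.

\begin{lemma}\label{lemma:diagonal}
Let $\alpha$ be an $F$-algebra automorphism of $D$, and let $L_{1},\dots,L_{n}$ be maximal subfields of $D$. Assume that:
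\begin{enumerate}[(i)]
\item $\alpha^{2}=\id$, $\alpha J=J\alpha$ and $\alpha(Q)=\pm Q$;
\item for each $k$, the field $L_{k}$ contains $q_{k}$, and $\alpha$ and $J$ restrict to the same non-trivial automorphism of $L_{k}$.
\end{enumerate}
Then applying $\alpha$ to matrix entries defines an involution of $U$, which inverts the maximal torus $S$ given by
\[ S(A)=\{\diag(t_{1},\dots,t_{n})\mid t_{k}\in L_{k}\otimes_{F}A,\ t_{k}^{J}t_{k}=1\}. \]
\begin{proof}
By (i), $\alpha$ preserves the equation ${}^{t}g^{J}Qg=Q$, so it defines an involution of $U$. The points of $S$ satisfy this equation because $t_{k}$ commutes with $q_{k}$. The $k$-th factor of $S$ is the norm one torus of $L_{k}$ over the fixed field of $J$, viewed over $F$, and has dimension $[L_{k}:F]/2$. Hence $S$ is a torus in $U$ whose dimension is the rank. Finally, $\alpha(t_{k})=t_{k}^{J}=t_{k}^{-1}$.
\end{proof}
\end{lemma}

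The induced involution of $H^{\ad}$ inverts $S^{\ad}$. It remains to choose $\alpha$ and the $L_{k}$ so that every $S^{\ad}_{v}(\R)$ is compact. We will use that every automorphism of a quaternion algebra over its center commutes with the canonical involution $d\mapsto\operatorname{Trd}(d)-d$.

\subsection{Type $A$}

\begin{dfn}\label{dfn:A}
A hermitian space is \emph{strongly hermitian} if it has an orthogonal basis for which all the $q_{k}$ lie in $K$. Being fixed by $J$, they then lie in $F$.
\end{dfn}

If $D$ is a quaternion algebra over $K$, a theorem of Albert (\cite{involutions}, Proposition 2.22) says that $D=D_{0}\otimes_{F}K$ and $J=J_{0}\otimes\iota$, where $D_{0}$ is a quaternion algebra over $F$ with canonical involution $J_{0}$. Definition 4.1 of \cite{BG} also requires $H^{\ad}_{v}(\R)$ to be compact at the real places where $D_{0}$ ramifies. We do not need this condition.

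\begin{prop}\label{prop:A}
If $H$ is attached to a strongly hermitian space, then $H^{\ad}$ has an elliptic Chevalley involution.
\begin{proof}
If $D=K$, apply Lemma \ref{lemma:diagonal} with $\alpha=\iota$ and $L_{k}=K$. Each $S_{v}(\R)$ is a product of $n$ circles.

Suppose that $D=D_{0}\otimes_{F}K$. In both $M_{2}(\R)$ and Hamilton's quaternions, the pure quaternions of negative square form a non-empty open subset of the space of pure quaternions. Since $F$ is dense in $F\otimes_{\Q}\R$, there is a pure quaternion $u\in D_{0}$ with $u^{2}\in F$ totally negative. Choose a non-zero pure quaternion $w\in D_{0}$ orthogonal to $u$, so that $wu=-uw$ and $w^{2}\in F^{\times}$. Put
\[ \alpha=\inte(w)\otimes\iota,\qquad L_{k}=F(u)\otimes_{F}K, \]
where $\inte(w)(d)=wdw^{-1}$. Condition (i) holds, with $\alpha(Q)=Q$. The algebra $L_{k}$ is a commutative subalgebra of the division algebra $D$, of degree $2$ over $K$, and so is a maximal subfield. Both $\alpha$ and $J$ send $u$ to $-u$ and induce $\iota$ on $K$, which gives (ii). For every $v$ we have $L_{k}\otimes_{F,v}\R\cong\C\otimes_{\R}\C\cong\C\times\C$, and $J=c\otimes c$ becomes complex conjugation on each factor. Hence $S_{v}(\R)$ is a product of $2n$ circles.
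\end{proof}
\end{prop}

\subsection{Type $D$}

The next definition is Definition 4.2 of \cite{BG}, together with the standing assumption of \cite{BG}, 4.2, that the group is of type $D^{\mathbb H}$.

\begin{dfn}\label{dfn:D}
A skew-hermitian space is \emph{strongly skew-hermitian} if the following hold.
\begin{enumerate}[(1)]
\item For some orthogonal basis, there is an $F$-algebra automorphism $\alpha$ of $D$ with $\alpha^{2}=\id$ and $\alpha(q_{k})=-q_{k}$ for all $k$.
\item The group $H^{\ad}_{v}(\R)$ is compact at each real place $v$ that splits $D$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:D}
If $H$ is attached to a strongly skew-hermitian space, then $H^{\ad}$ has an elliptic Chevalley involution.
\begin{proof}
Take the given $\alpha$, and $L_{k}=F(q_{k})$. Lemma \ref{lemma:diagonal} applies because $\alpha(q_{k})=-q_{k}=q_{k}^{J}$. If $D\otimes_{F,v}\R$ is a division algebra, then its subalgebra $L_{k}\otimes_{F,v}\R$ is $\C$, so $S_{v}(\R)$ is a product of $n$ circles. At the remaining places, $S^{\ad}_{v}(\R)$ is closed in the compact group $H^{\ad}_{v}(\R)$.
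\end{proof}
\end{prop}

\section{Shimura varieties strongly of type $(AD^{\mathbb H})$}\label{sec:main}

We return to the Shimura datum $(G,X)$ of Subsection \ref{subsec:canonical}. Write $G^{\ad}=\prod_{i}\Res_{F_{i}/\Q}H_{i}^{\ad}$, where each $F_{i}$ is totally real and $H_{i}$ is simply connected and absolutely almost simple over $F_{i}$.

\begin{dfn}
We call $(G,X)$ \emph{strongly of type} $(AD^{\mathbb H})$ if every $H_{i}$ is attached to a strongly hermitian or a strongly skew-hermitian space.
\end{dfn}

\begin{rem}
This includes all the data of \cite{BG}, Definition 5.1, where the types are further restricted to $A_{l}$ with $l\geq2$ and $D_{l}$ with $l\geq5$ odd. For a factor of type $A_{l}$ with $l\geq 2$, it is no restriction to take $K$ totally imaginary. Indeed, $H_{i,v}$ is an inner form of a compact group, so $c$ acts by $-1$ on the character group $\Z/(l+1)$ of its center. If $v$ were split in $K$, it would act trivially.
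\end{rem}

\begin{thm}\label{thm:main}
Let $(G,X)$ be strongly of type $(AD^{\mathbb H})$. Then $G$ has an involution $\theta$ with $\theta(X)=\overline X$. Consequently $\Sh(G,X)_{E}$ has a model over $E^{+}$, given at each $\theta$-stable level by Theorem \ref{thm:descent} when $E\neq E^{+}$.
\begin{proof}
By Propositions \ref{prop:A} and \ref{prop:D}, each $H_{i}^{\ad}$ has an involution $\vartheta_{i}$ inverting a maximal torus $S_{i}^{\ad}$ that is compact at all real places. Then $\prod_{i}\Res_{F_{i}/\Q}\vartheta_{i}$ inverts the maximal torus $\prod_{i}\Res_{F_{i}/\Q}S_{i}^{\ad}$ of $G^{\ad}$, whose group of real points is compact. Proposition \ref{prop:lift} gives $\theta$, and Theorem \ref{thm:descent} and Remark \ref{rem:tower} give the model.
\end{proof}
\end{thm}

\begin{rem}
The involution $\theta$ has order exactly $2$ if $G$ is not a torus, since it inverts a non-trivial torus of $G^{\ad}$. The same holds if $E\neq E^{+}$, since then $\overline X\neq X$.
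\end{rem}

For hermitian spaces over $K$ and for skew-hermitian spaces, our involutions are those of \cite{BG}. For hermitian spaces over $D_{0}\otimes_{F}K$, the automorphism used in \cite{BG}, 4.1, is $1\otimes\iota$ instead of $\inte(w)\otimes\iota$. The following example, which is not needed for the proof, shows that $1\otimes\iota$ can fail to take $X$ to $\overline X$.

\begin{ex}\label{ex:twist}
Let $F=\Q$, let $D_{0}$ be an indefinite quaternion division algebra, and let $K$ be an imaginary quadratic field that does not split it. Take $n\geq2$, $Q=1$ and $G=U$. Let $j\in\GL_{2n}(\R)$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Identifying $D_{0}\otimes\R$ with $M_{2}(\R)$ and $K\otimes\R$ with $\C$, we get
\[ G(\R)=\{g\in\GL_{2n}(\C)\mid{}^{t}\bar g\,j\,g=j\}\cong\operatorname{U}(n,n). \]
For $z=a+bi$, put $x(z)=\bar z^{-1}(a+bj)$. It acts by $z/\bar z$ and by $1$ on the two eigenspaces of $j$, on which the hermitian form $j/i$ is positive and negative definite respectively. Its conjugacy class $X$ is therefore the usual Shimura datum for a unitary group, and $(G,X)$ satisfies all the hypotheses of \cite{BG}.

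The automorphism $1\otimes\iota$ induces $\theta_{0}(g)=\bar g$, which is $c_{Z^{0}}$ on the center. We have $\theta_{0}(x(i))=-ij$ and $\bar x(i)=ij$. If $\theta_{0}(X)=\overline X$, then some $g\in G(\R)$ satisfies $jg=-gj$. This gives $j={}^{t}\bar g\,j\,g=-{}^{t}\bar g\,g\,j$, so ${}^{t}\bar g\,g=-1$, which is impossible.
\end{ex}

\begin{thebibliography}{KMRT98}

\bibitem[Ada14]{adams}
J.~Adams, \emph{The real Chevalley involution}, Compos. Math. \textbf{150} (2014), 2127--2142; arXiv:1203.1901.

\bibitem[BG17]{BG}
D.~Blasius and L.~Guerberoff, \emph{Complex conjugation and Shimura varieties}, Algebra Number Theory \textbf{11} (2017), 2289--2321; arXiv:1602.06572.

\bibitem[Del71]{travaux}
P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp.~389, Lecture Notes in Math. \textbf{244}, Springer, 1971, 123--165.

\bibitem[Del79]{corvallis}
P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part~2, Amer. Math. Soc., 1979, 247--289.

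\bibitem[Hel78]{helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[KMRT98]{involutions}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem[Mil83]{milne83}
J.~S.~Milne, \emph{The action of an automorphism of $\C$ on a Shimura variety and its special points}, Arithmetic and geometry, Vol.~I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 239--265.

\bibitem[Mil05]{milneIntro}
J.~S.~Milne, \emph{Introduction to Shimura varieties}, Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4}, Amer. Math. Soc., 2005, 265--378.

\bibitem[MS81]{milneshih}
J.~S.~Milne and K.-y.~Shih, \emph{The action of complex conjugation on a Shimura variety}, Ann. of Math. \textbf{113} (1981), 569--599.

\bibitem[MVW87]{mvw}
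C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[Tay12]{taylor}
R.~Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory \textbf{6} (2012), 405--435.

\bibitem[Wei56]{weil}
A.~Weil, \emph{The field of definition of a variety}, Amer. J. Math. \textbf{78} (1956), 509--524.

\end{thebibliography}

\end{document}
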